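\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{plain}

\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pol}{\operatorname{Pol}}
\numberwithin{equation}{section}

\begin{document}

\title{Coerciveness for complex Hessian type equations\\ without geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f_1,f_2$ be right-Noetherian polynomials of degree $2\le d\le n$ in strict proper position. Chen, Liu and Nie proved that, on a compact K\"ahler manifold of dimension $n$, solvability of the Hessian type equation of $f_1$ is equivalent both to $d_1$-coerciveness of its energy and to a numerical criterion. We give a simpler proof of the full theorem, based on the pencil $f_1+\tau f_2$. Approximate envelopes take the place of geodesics, and a pointwise Euler inequality takes the place of log-concavity on resolutions of subvarieties.
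\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:introduction}

This paper gives a new proof of the theorem of Chen-Liu-Nie \cite{CLN}, which characterizes the solvability of a complex Hessian type equation in two ways: by the growth of an energy functional, and by intersection numbers.

The model is the $J$-equation of Donaldson \cite{Donaldson} and X.~X.~Chen \cite{XChen}. Collins-Sz\'ekelyhidi \cite{CS} showed that it is solvable exactly when the $J$-functional is coercive. The numerical criterion conjectured by Lejmi-Sz\'ekelyhidi \cite{LS} was established by G.~Chen \cite{GChen} in a uniform form, and then by Song \cite{Song}.

Lin's right-Noetherian polynomials \cite{Lin}, whose theory was extended by Fang-Ma \cite{FMGarding,FMIdeal,FMSpectral}, define a much larger class of equations. Numerical criteria for this class are due to Chen-Nie-Xu \cite{CNX} and Fu-Li-Zhang-Zhang \cite{FLZZ}. Chen-Ghosh-Wang \cite{CGW} treated coerciveness in degree $n$ under additional hypotheses, and \cite{CLN} reached the statement below.

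Throughout, $(X,\omega)$ is a compact connected K\"ahler manifold of dimension $n$, and $\chi$ is a smooth closed real $(1,1)$-form. We write $dd^c=\sqrt{-1}\partial\bar\partial$ and $\chi_\varphi=\chi+dd^c\varphi$. The polarizations $g_i,G_i$ of $f_i$, the space $\HH_2$, the functionals $I_i$ and $J_1=-I_1$, and the distance $d_1$ are those of \cite{CLN}. They are recalled in Section~\ref{sec:preliminaries}.

\begin{thm}[Chen-Liu-Nie]
\label{thm:main}
Let $f_1,f_2$ be monic right-Noetherian polynomials of degree $2\le d\le n$ with $f_2\prec f_1$ strictly. Suppose that $0\in\HH_2$ and $\int_XG_1(\chi)=0$. The following conditions are equivalent.
\begin{enumerate}
\item Some smooth $\varphi_*\in\HH_2$ satisfies $g_1(\lambda(\omega^{-1}\chi_{\varphi_*}))=0$.
\item For some $\delta>0$ and $C\ge0$, we have $J_1(\varphi)\ge\delta d_1(0,\varphi)-C$ whenever $\varphi\in\HH_2$ and $I_2(\varphi)=0$.
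\item $\int_YG_1^{(r)}(\chi)>0$ for each irreducible subvariety $Y$ of codimension $r$, $1\le r\le d$.
\end{enumerate}
\end{thm}

The main change is in $(1)\implies(2)$. The proof in \cite{CLN} perturbs $J_1$ by Hessian energies and shows that the perturbation is convex along the regularized geodesics of \cite{GJWX}. We observe instead that the admissible spaces of $f_1+\tau f_2$ increase with $\tau$ and exhaust $\HH_2$. For small $\tau$, coerciveness on this space is an integration by parts. Taking an approximate envelope divides $\tau$ by a fixed factor, and lowers $J_1$ by a multiple of the distance travelled. The triangle inequality then finishes the proof.

For $(2)\implies(3)$ we follow \cite{CLN} in testing against truncated logarithmic poles; see also \cite{Liu}. We compute the slope on $X$ itself by Stokes' theorem, with no resolution, and we deduce the required lower bound for $d_1$ from the same envelopes. For $(3)\implies(1)$ we keep the idea in \cite{CLN} of deforming the polynomial. Closedness is proved there by a log-concavity inequality, which requires solving an elliptic equation on a resolution of each subvariety. Here it follows by integrating one pointwise inequality.

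Apart from classical results, we quote three theorems, all of which are also used in \cite{CLN}. They are the basic properties of the cones (Theorem~\ref{thm:cones}), existence from a subsolution (Theorem~\ref{thm:existence}), and the criterion by mixed intersection numbers (Theorem~\ref{thm:mixed}). The last two are substantial and are not reproved here. We use no result of \cite{CLN}, \cite{CGW} or \cite{GJWX}.

Our use of envelopes has well-known antecedents. The orthogonality relation is central in Berman-Boucksom \cite{BB}. Its link with the Calabi-Yau theorem through Legendre duality underlies \cite{BBGZ}, and has a tropical version in \cite{APW}. Estimating $d_1$ by the energy of a rooftop envelope is an idea of Darvas \cite{Darvas}.

Section~\ref{sec:preliminaries} fixes notation and studies the pencil. Sections~\ref{sec:coercive}, \ref{sec:numerical} and \ref{sec:continuity} prove $(1)\implies(2)$, $(2)\implies(3)$ and $(3)\implies(1)$, respectively.

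\paragraph{Declaration on the use of AI.}
The arguments and the text were produced by an AI model. They have not been refereed.

\section{Preliminaries}
\label{sec:preliminaries}

We write $r(f)$ for the largest real root of a polynomial $f$.

\begin{defn}[\cite{Lin,FMGarding,CGW}]
A real polynomial $f$ of degree $d\ge1$ with positive leading coefficient is \emph{right-Noetherian} if the roots $r(f)\ge r(f')\ge\dots\ge r(f^{(d-1)})$ exist and are so ordered. It is \emph{strictly right-Noetherian} if also $d\ge2$ and $r(f)>r(f')$.

Two right-Noetherian polynomials of degree $d$ are in \emph{proper position}, $f_2\prec f_1$, if for $0\le k<d$ we have $r(f_2^{(k)})\le r(f_1^{(k)})$ and $f_1^{(k)}\le0$ between these two roots. The position is \emph{strict} if $f_1(x)/f_2(x)\to-\infty$ as $x\downarrow r(f_2)$.
\end{defn}

These notions are unchanged by positive scalar factors. If $f$ is right-Noetherian, then $f^{(k)}$ increases on $[r(f^{(k+1)}),\infty)$, so $f^{(k)}(r(f^{(k+1)}))\le0$ for $k\le d-2$. It is strictly right-Noetherian exactly when $f(r(f'))<0$.

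For any real polynomial $f=\sum_jc_jx^j$ of degree $d\le n$, put
\[
 g=\Pol_n(f)=\sum_jc_j\binom nj^{-1}\sigma_j,\qquad
 G^{(k)}(\alpha)=\sum_{j\ge k}\frac{j!}{(j-k)!}\,c_j\,\alpha^{j-k}\wedge\omega^{n-j},
\]
and $G=G^{(0)}$, $G'=G^{(1)}$. Thus $G^{(k)}(\alpha)$ is $f^{(k)}$ homogenized to an $(n-k,n-k)$-form. At a point, write $\omega=\sum e_j$ and $\alpha=\sum\lambda_je_j$, with $e_j=\sqrt{-1}dz_j\wedge d\bar z_j$. Expanding $G(\alpha+\sum t_je_j)=g(\lambda+t)\,\omega^n$ in $t$ gives
\begin{equation}\label{eq:forms}
 G^{(k)}(\alpha)=n!\sum_{|I|=k}\partial_Ig(\lambda)\bigwedge_{j\notin I}e_j,
 \qquad \partial_I=\prod_{j\in I}\frac{\partial}{\partial\lambda_j}.
\end{equation}
For right-Noetherian $f$, define
\[
 \Upsilon_g=\{\lambda:\partial_Ig(\lambda)>0\text{ for }0\le|I|\le d\},\qquad
 \Upsilon'_g=\{\lambda:\partial_Ig(\lambda)>0\text{ for }1\le|I|\le d\}.
\]
By Taylor's formula, both sets are stable under addition of $\RR^n_{\ge0}$.

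\begin{thm}[Fang-Ma]
\label{thm:cones}
Let $f,f_1,f_2$ be right-Noetherian of degree $1\le d\le n$.
\begin{enumerate}
\item[(i)] The sets $\Upsilon_g$ and $\Upsilon'_g$ are convex, and $\Upsilon_g$ is a connected component of $\{g>0\}$.
\item[(ii)] If $f_2\prec f_1$, then $\Upsilon_{g_1}=\Upsilon_{g_2}\cap\{g_1>0\}$, and $g_1/g_2$ is nondecreasing in each variable on $\Upsilon_{g_2}$.
\end{enumerate}
\end{thm}

Part (i) is \cite[Theorem~8.2]{FMIdeal}; see \cite[Section~2.1]{FLZZ} for the description of the components by signs. It shows that our $\Upsilon_g$ is the set used in \cite{CLN}. Part (ii) is \cite[Theorems~6.14 and 10.12]{FMGarding}.

For a real $(1,1)$-form, $\alpha\in\Upsilon_g$ means that $\lambda(\omega^{-1}\alpha)\in\Upsilon_g$ at every point, and likewise for $\Upsilon'_g$. These conditions are convex in $\alpha$ by \cite{Davis}, and are preserved by adding semipositive forms. Positivity of forms will mean strong positivity. By \eqref{eq:forms}, $G^{(k)}(\alpha)$ is strictly positive for $1\le k\le d$ if $\alpha\in\Upsilon'_g$, and for $0\le k\le d$ if $\alpha\in\Upsilon_g$.

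The two analytic inputs are the following.

\begin{thm}[Theorem~1.1 of \cite{FMSpectral}]
\label{thm:existence}
Let $f$ be right-Noetherian of degree $2\le d\le n$. Let $b\in C^\infty(X,\RR)$ be such that $f-b(y)$ is strictly right-Noetherian for every $y\in X$, and $\int_Xb\,\omega^n=\int_XG(\chi)$. If $\chi_\varphi\in\Upsilon'_g$ for some smooth $\varphi$, then there is a smooth $u$ with $\chi_u\in\Upsilon'_g$ and $G(\chi_u)=b\,\omega^n$.
\end{thm}

\begin{thm}[Theorem~1.2 of \cite{FLZZ}; see Corollary~1.2 of \cite{FMSpectral}]
\label{thm:mixed}
Let $f$ be strictly right-Noetherian of degree $2\le d\le n$, with $\int_XG(\chi)=0$. Suppose that
\[
 \int_YG^{(k)}(\chi)\wedge\omega^{k-r}>0,\qquad \max\{r,1\}\le k\le d,
\]
for every irreducible subvariety $Y\subset X$ of codimension $r\ge0$. Then $\chi_\varphi\in\Upsilon'_g$ for some smooth $\varphi$.
\end{thm}

We now give a test for positivity on $\Upsilon_g$. It involves the values $p^{(k)}(r_k)$, the data of classical Abel-Goncharov interpolation.

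\begin{lem}
\label{lem:sign}
Let $f$ be right-Noetherian of degree $1\le d\le n$, and put $r_k=r(f^{(k)})$. Let $p$ be a polynomial of degree less than $d$ with $p^{(k)}(r_k)\ge0$ for $0\le k<d$.
\begin{enumerate}
\item[(a)] The polynomial $F=f-p$ is right-Noetherian and $f\prec F$. If $d\ge2$ and $F$ takes a negative value on $[r_0,\infty)$, then $r(F)>\max\{r_0,r(F')\}$.
\item[(b)] $\partial_I\Pol_n(p)\ge0$ on $\Upsilon_g$ for every $I$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $F^{(k)}(r_k)\le0$. We show by downward induction on $k$ that, for some $\rho_k\ge r_k$, the polynomial $F^{(k)}$ is nonpositive on $[r_k,\rho_k]$ and positive on $(\rho_k,\infty)$. This is clear for $k=d-1$. If it holds for $k+1$, then $F^{(k)}$ is nonincreasing from $r_k$ to $m_k=\max\{r_k,\rho_{k+1}\}$, and increases strictly to $+\infty$ afterwards. So it holds for $k$, with $\rho_k\ge m_k$. This proves the first assertion. The minimum of $F$ on $[r_0,\infty)$ is $F(m_0)$, and if it is negative then $\rho_0>m_0$.

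(b) Let $\lambda\in\Upsilon_g$ and $\one=(1,\dots,1)$. By (a) and Theorem~\ref{thm:cones}(ii), the ratio $\Pol_n(p)/g$ is nonincreasing along $\lambda+s\one$, $s\ge0$. It tends to $0$, so $\Pol_n(p)(\lambda)\ge0$. For $|I|=k<d$, the polynomials $\partial_Ig$ and $\partial_I\Pol_n(p)$ are positive multiples of $\Pol_{n-k}(f^{(k)})$ and $\Pol_{n-k}(p^{(k)})$ in the variables outside $I$. So the case just proved, applied to $f^{(k)}$ and $p^{(k)}$, gives the claim. For $|I|\ge d$ the derivative vanishes.
\end{proof}

From now on $f_1,f_2,\chi$ satisfy the hypotheses of Theorem~\ref{thm:main}. For $\tau\ge0$, set
\[
 f_{1,\tau}=f_1+\tau f_2 .
\]
Objects attached to $f_1$, $f_2$ and $f_{1,\tau}$ carry the same subscripts, as in $\Upsilon_2=\Upsilon_{g_2}$ and $G_{1,\tau}=G_1+\tau G_2$.

\begin{lem}
\label{lem:pencil}
For $\tau\ge0$, the polynomial $f_{1,\tau}$ is strictly right-Noetherian, $f_2\prec f_{1,\tau}$, and
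\begin{equation}\label{eq:pencil}
 \Upsilon_{1,\tau}=\Upsilon_2\cap\{g_1+\tau g_2>0\}.
\end{equation}
Moreover, $\Upsilon_2\cap\{g_1=0\}=\Upsilon'_1\cap\{g_1=0\}$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:sign}(a) with $f=f_2$ and $p=(f_2-f_1)/(1+\tau)$, so that $F=f_{1,\tau}/(1+\tau)$. Proper position gives the signs of $p^{(k)}$, and strictness makes $F$ negative just to the right of $r(f_2)$. With Theorem~\ref{thm:cones}(ii), this proves the first sentence. It also gives $r(f_1)>r(f_2)$.

Let $\lambda$ lie in either set of the last assertion. Then $\partial_Ig_1(\lambda)\ge0$ for all $I$; for the first set, this follows by letting $\tau\downarrow0$ in \eqref{eq:pencil}. Hence $\lambda+s\one\in\Upsilon_1$ for $s>0$. It therefore suffices to prove that $\overline\Upsilon_1\subset\Upsilon'_1\cap\Upsilon_2$.

For small $\eps>0$, the polynomial $f_1+\eps$ is right-Noetherian. The connected set $\overline\Upsilon_1$ lies in $\{g_1+\eps>0\}$ and meets the component $\Upsilon_{g_1+\eps}$. Thus $\overline\Upsilon_1\subset\Upsilon_{g_1+\eps}\subset\Upsilon'_1$. Next put $c=f_2(r(f_1))>0$. Lemma~\ref{lem:sign}(b) applies to $f=f_1$ and $p=f_2-f_1-c$, because $r(f_1^{(k)})\ge r(f_2^{(k)})$. So on $\overline\Upsilon_1$ we have $g_2\ge c$, and $\partial_Ig_2\ge\partial_Ig_1>0$ for $1\le|I|\le d$.
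\end{proof}

Finally, for right-Noetherian $f$ of degree $2\le d\le n$, set
\[
 \HH_g=\{\varphi\in C^\infty(X,\RR):\chi_\varphi\in\Upsilon_g\},\qquad V=\int_XG(\chi),\qquad
 I(\varphi)=\int_0^1\!\!\int_X\varphi\,G(\chi_{t\varphi})\,dt .
\]
The set $\HH_g$ is convex, and $V>0$ if it is nonempty. Along any smooth path, $\frac d{dt}I(\varphi_t)=\int_X\dot\varphi_tG(\chi_{\varphi_t})$. For $w=\varphi-u$, Taylor's formula and an integration by parts give
\begin{equation}\label{eq:taylor}
 I(\varphi)-I(u)=\int_Xw\,G(\chi_u)-\int_0^1(1-t)\int_Xdw\wedge d^cw\wedge G'(\chi_{u+tw})\,dt .
\end{equation}
In particular,
\begin{equation}\label{eq:concave}
 I(\varphi)\le I(u)+\int_X(\varphi-u)\,G(\chi_u)\qquad(u,\varphi\in\HH_g).
\end{equation}
Let $\Delta=\operatorname{tr}_\omega dd^c$. The inequality $G^{(d-1)}(\chi_u)\wedge\omega^{d-1}>0$ is a lower bound for $\operatorname{tr}_\omega\chi_u$, so there is $C_0\ge0$ with
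\begin{equation}\label{eq:laplace}
 \Delta u\ge-C_0\qquad(u\in\HH_g).
\end{equation}

The distance $d_1$ is the infimum of the lengths $\int_0^1\int_X|\dot\varphi_t|\,G_2(\chi_{\varphi_t})\,dt$ of piecewise smooth paths in $\HH_2$ with given endpoints. It is symmetric and satisfies the triangle inequality. By the variation formula,
\begin{equation}\label{eq:ordered}
 d_1(u,\varphi)\ge|I_2(\varphi)-I_2(u)|,\qquad
 d_1(u,\varphi)=I_2(\varphi)-I_2(u)\quad\text{if }u\le\varphi,
\end{equation}
where the equality is attained by the straight segment.

\section{Solvability implies coerciveness}
\label{sec:coercive}

We begin with a smooth substitute for the envelope of a function and its orthogonality relation.

\begin{lem}
\label{lem:envelope}
Let $f$ be right-Noetherian of degree $2\le d\le n$, with $\HH_g\ne\emptyset$. For every $h\in C^0(X)$ and $\eps>0$ there is $u\in\HH_g$ with
\[
 u\le h,\qquad \int_X(h-u)\,G(\chi_u)\le\eps .
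\]
\end{lem}

\begin{proof}
Let $P_s=e^{s\Delta}$ be the heat semigroup. By \eqref{eq:laplace}, $u\le P_su+C_0s$ for all $u\in\HH_g$. Fix $s>0$ such that $P_sh+C_0s\le h+\eps/V$.

A probability measure $\sigma$ on $X$ determines a smooth positive volume form $\nu_\sigma$ of mass one, by $\int_X\zeta\,\nu_\sigma=\int_XP_s\zeta\,d\sigma$. Since $f-b$ is strictly right-Noetherian for every $b>0$, Theorem~\ref{thm:existence} provides $u_\sigma\in\HH_g$ with $G(\chi_{u_\sigma})=V\nu_\sigma$. By \eqref{eq:concave}, any such $u_\sigma$ maximizes
\[
 L(u,\sigma)=I(u)+V\int_XP_s(h-u)\,d\sigma
\]
over $u\in\HH_g$. The maximum value is a supremum of weakly continuous functions of $\sigma$. It is therefore lower semicontinuous, and attains its minimum at some probability measure $\sigma$. Put $u=u_\sigma$, and add a constant to $u$ so that $\int_X(h-u)\nu_\sigma=0$.

Fix $y\in X$ and let $\sigma_t=(1-t)\sigma+t\delta_y$. The operator $\zeta\mapsto dd^c\zeta\wedge G'(\chi_u)$ is elliptic and self-adjoint, and its kernel consists of the constants. By the implicit function theorem and elliptic regularity, we can choose $u_{\sigma_t}$ to depend differentiably on small $t\ge0$, starting from $u$. Since $u$ is a critical point of $L(\cdot,\sigma)$, the minimality of $\sigma$ gives
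\[
 0\le\frac d{dt}\Big|_{t=0}L(u_{\sigma_t},\sigma_t)=V\,P_s(h-u)(y).
\]
Hence $u\le P_su+C_0s\le P_sh+C_0s\le h+\eps/V$ on $X$. The function $u-\eps/V$ has both required properties.
\end{proof}

For the rest of this section, assume that $\varphi_*$ is as in (1). By \eqref{eq:pencil}, the spaces $\HH_{1,\tau}$, $\tau>0$, contain $\varphi_*$, increase with $\tau$, and have union $\HH_2$. By equivalence of norms in finite dimension, there is $K=K(d)\ge1$ such that
\begin{equation}\label{eq:norms}
 \max_{[0,1]}q\le K\int_0^{1/2}q(t)\,dt
\end{equation}
for every polynomial $q$ of degree at most $d$ that is nonnegative on $[0,1]$. The next lemma is the key step.

\begin{lem}
\label{lem:descent}
Let $\tau>0$ and $\tau'=(1+\frac1{2K})\tau$. For every $\varphi\in\HH_{1,\tau'}$ and $\eps>0$ there is $u\in\HH_{1,\tau}$ with
\[
 J_1(\varphi)\ge J_1(u)+\frac\tau2\,d_1(u,\varphi)-\eps .
\]
\end{lem}

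\begin{proof}
Take $u$ from Lemma~\ref{lem:envelope}, with $f=f_{1,\tau}$ and $h=\varphi$. Then $w=\varphi-u\ge0$, so the polynomial $q(t)=\int_Xw\,G_2(\chi_{u+tw})$ is nonnegative on $[0,1]$. By \eqref{eq:ordered},
\[
 E:=\int_0^1q(t)\,dt=I_2(\varphi)-I_2(u)=d_1(u,\varphi).
\]
Both $u$ and $\varphi$ lie in $\HH_{1,\tau'}$. Applying \eqref{eq:concave} to $I_{1,\tau'}=I_1+\tau'I_2$, and then \eqref{eq:norms}, we get
\[
 I_1(\varphi)-I_1(u)+\tau'E\le\int_Xw\,G_{1,\tau}(\chi_u)+(\tau'-\tau)q(0)\le\eps+\frac\tau2E .
\]
The claim follows because $\tau'\ge\tau$.
\end{proof}

\begin{lem}
\label{lem:base}
There are $\tau_0>0$ and $C\ge0$ such that $J_1(u)\ge\tau_0\,d_1(u,\sup_Xu)-C$ for all $u\in\HH_{1,\tau_0}$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:pencil} and compactness, there is $s>0$ with $\chi_{\varphi_*}-2s\omega\in\Upsilon'_1\cap\Upsilon_2$. This form lies in $\Upsilon'_{1,\tau}$ for every $\tau\ge0$.

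The derivatives $f_{1,\tau}^{(k+1)}(x)$, $0\le k<d$, form a basis of the polynomials of degree less than $d$, and this basis is continuous in $\tau\in[0,1]$. In it, $f'_{1,\tau}(x+s)$ has the positive coordinates $s^k/k!$, while $f_2'(x+s)$ has bounded coordinates. So there is $B\ge1$, independent of $\tau\in[0,1]$, such that $Bf'_{1,\tau}(x+s)-f_2'(x+s)$ has nonnegative coordinates. After homogenizing, this says that
\begin{equation}\label{eq:compare}
 G_2'(\beta+s\omega)\le B\,G'_{1,\tau}(\beta+s\omega)\qquad(\beta\in\Upsilon'_{1,\tau}).
\end{equation}

Fix $\tau=\tau_0=1/(4KB)$. For $u\in\HH_{1,\tau}$, put $w=u-\varphi_*$ and
\[
 \alpha_t=\chi_{\varphi_*+tw},\qquad q_i(t)=\int_Xdw\wedge d^cw\wedge G_i'(\alpha_t),\qquad D=\int_0^1(1-t)q_2(t)\,dt .
\]
On $[0,1]$ we have $\alpha_t\in\Upsilon_{1,\tau}$, so $q_2\ge0$ and $q_1+\tau q_2\ge0$. For $t\le1/2$, convexity gives
\[
 \alpha_t-s\omega=(1-t)(\chi_{\varphi_*}-2s\omega)+t\chi_u+(1-2t)s\omega\in\Upsilon'_{1,\tau},
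\]
so $q_2\le B(q_1+\tau q_2)$ on $[0,1/2]$ by \eqref{eq:compare}. Together with \eqref{eq:norms}, this yields
\[
 \int_0^1(1-t)(q_1+\tau q_2)\,dt\ge\frac1{2B}\int_0^{1/2}q_2\,dt\ge\frac D{2KB}=2\tau D .
\]
Since $G_1(\chi_{\varphi_*})=0$, formula \eqref{eq:taylor} shows that $J_1(u)-J_1(\varphi_*)=\int_0^1(1-t)q_1\,dt\ge\tau D$.

Finally, \eqref{eq:laplace} and Green's formula bound $\int_X(\sup_Xu-u)\,\omega^n$ uniformly. Hence, by \eqref{eq:taylor} and \eqref{eq:ordered},
\[
 D=I_2(\varphi_*)+\int_Xw\,G_2(\chi_{\varphi_*})-I_2(u)\ge V_2\sup_Xu-I_2(u)-C=d_1(u,\sup_Xu)-C. \qedhere
\]
\end{proof}

\begin{proof}[Proof of $(1)\implies(2)$ in Theorem~\ref{thm:main}]
Let $\varphi\in\HH_2$ with $I_2(\varphi)=0$, and put $\tau_j=(1+\frac1{2K})^j\tau_0$. Choose $N\ge1$ with $\varphi\in\HH_{1,\tau_N}$. Apply Lemma~\ref{lem:descent} successively with $\tau=\tau_{N-1},\dots,\tau_0$, each time with $\eps=1/N$. By the triangle inequality, we reach $u\in\HH_{1,\tau_0}$ with
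\[
 J_1(\varphi)\ge J_1(u)+\frac{\tau_0}2d_1(u,\varphi)-1 .
\]
Let $m=\sup_Xu$. Lemma~\ref{lem:base} then gives $J_1(\varphi)\ge\frac{\tau_0}2d_1(m,\varphi)-C-1$. By \eqref{eq:ordered},
\[
 d_1(0,m)=V_2|m|=|I_2(m)-I_2(\varphi)|\le d_1(m,\varphi).
\]
So $d_1(0,\varphi)\le2d_1(m,\varphi)$, and (2) holds with $\delta=\tau_0/4$.
\end{proof}

\section{Coerciveness implies the numerical criterion}
\label{sec:numerical}

Fix a smooth convex function $\theta$ on $\RR$ with $\theta(s)=0$ for $s\le-1$ and $\theta(s)=s$ for $s\ge1$. Note that $0\le\theta'\le1$.

\subsection{Energy slopes of truncated logarithmic poles}

Let $Y$ be irreducible of codimension $r$, $1\le r\le d$. By \cite[Lemma~2.1(i)]{DP}, there is a quasi-plurisubharmonic function $v$, smooth on $X\setminus Y$, that locally differs by a bounded function from $\log\sum|h_j|$, where the $h_j$ generate the ideal of $Y$. Choose $A>0$ with $S=A\omega+dd^cv\ge0$.

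We use the following classical form of King's formula. For $m\le r$, the product $S^m$ is a well-defined closed positive current, cohomologous to $A^m\omega^m$. It has no mass on $Y$ if $m<r$, and $1_YS^r=c[Y]$ with $c>0$. See \cite[Chapter~III]{Demailly}: \S4 for the products, \S2 for the support theorems, and \S\S7--8 for the positivity of $c$. Expanding $(dd^cv)^m=(S-A\omega)^m$, whose class is zero, we obtain
\begin{equation}\label{eq:king}
 \int_{X\setminus Y}(dd^cv)^m\wedge\Theta=
 \begin{cases}0,&1\le m<r,\\ -c\int_Y\Theta,&m=r,\end{cases}
\end{equation}
for every smooth closed $(n-m,n-m)$-form $\Theta$.

The functions $v_T=\theta(v+T)-T$ are smooth on $X$, equal $v$ on $\{v>1-T\}$, and satisfy $dd^cv_T\ge-A\omega$. Hence $av_T\in\HH_2$ for all $T$ once $a>0$ is small.

\begin{lem}
\label{lem:slope}
For $i=1,2$, the following limit exists and is a polynomial in $a$, with
\[
 \lim_{T\to\infty}\frac{-I_i(av_T)}T=\frac{c\,a^{r+1}}{(r+1)!}\int_YG_i^{(r)}(\chi)+O(a^{r+2})\qquad(a\to0).
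\]
\end{lem}

\begin{proof}
For each $m$, the positive forms $(A\omega+dd^cv_T)^m$ have mass independent of $T$. So $S^m$, and hence $(dd^cv)^m$, is integrable on $X\setminus Y$. Put $\eta=\theta'(v+T)$. This function vanishes near $Y$, and tends to $1$ on $X\setminus Y$ as $T\to\infty$. Since $\partial_Tv_T=\eta-1$,
\[
 \frac d{dT}I_i(av_T)=\sum_{m=0}^d\frac{a^{m+1}}{m!}\int_X(\eta-1)(dd^cv_T)^m\wedge G_i^{(m)}(\chi).
\]
The term $m=0$ tends to zero. For $m\ge1$, the identity $dd^cv_T=\eta\,dd^cv+d\eta\wedge d^cv$ gives
\[
 \eta\,(dd^cv_T)^m=\eta^{m+1}(dd^cv)^m+\frac m{m+1}\,d(\eta^{m+1})\wedge d^cv\wedge(dd^cv)^{m-1}.
\]
By Stokes' theorem, for closed $\Theta$,
\[
 \int_X(\eta-1)(dd^cv_T)^m\wedge\Theta=\int_X\eta\,(dd^cv_T)^m\wedge\Theta=\frac1{m+1}\int_X\eta^{m+1}(dd^cv)^m\wedge\Theta .
\]
By dominated convergence, $\frac d{dT}I_i(av_T)$, and hence $I_i(av_T)/T$, converges to
\[
 \sum_{m=1}^d\frac{a^{m+1}}{(m+1)!}\int_{X\setminus Y}(dd^cv)^m\wedge G_i^{(m)}(\chi).
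\]
Now apply \eqref{eq:king}.
\end{proof}

\subsection{A lower bound for the distance}

The following estimate is known from the theory of geodesics; see \cite{GJWX} and its statement in \cite[Section~2]{CLN}. We derive it from Lemma~\ref{lem:envelope}.

\begin{prop}
\label{prop:distance}
If $\varphi\in\HH_2$ and $I_2(\varphi)=0$, then $d_1(0,\varphi)\ge\int_X\varphi_+G_2(\chi_\varphi)$.
\end{prop}

\begin{proof}
For $\psi\in\HH_2$, let $\Lambda(\psi)=\sup\{I_2(u):u\in\HH_2,\ u\le\min(\psi,0)\}$. By \eqref{eq:concave}, we have $\Lambda(0)=0$ and $\Lambda(\varphi)\le-\int_X\varphi_+G_2(\chi_\varphi)$. We claim that, for $\psi,\psi'\in\HH_2$,
\begin{equation}\label{eq:lipschitz}
 \Lambda(\psi')-\Lambda(\psi)\le\int_X\zeta\,G_2(\chi_\psi),\qquad \zeta=|\psi'-\psi| .
\end{equation}
Summing \eqref{eq:lipschitz} over finer and finer partitions of a path from $0$ to $\varphi$ shows that its length is at least $\Lambda(0)-\Lambda(\varphi)$. So the claim implies the proposition.

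To prove the claim, take $w\in\HH_2$ from Lemma~\ref{lem:envelope}, for $h=\min(\psi,0)$ and with error $\eps^2$. If $u\in\HH_2$ and $u\le\min(\psi',0)$, then $u-h\le\zeta\,1_{\{\psi<0\}}$. Thus \eqref{eq:concave}, based at $w$, gives
\[
 \Lambda(\psi')\le\Lambda(\psi)+\eps^2+\int_{\{\psi<0\}}\zeta\,G_2(\chi_w).
\]
The part of $\{\psi<0\}$ where $w<\psi-\eps$ has $G_2(\chi_w)$-mass at most $\eps$, because $h-w>\eps$ there. To handle the rest, use the regularized maximum
\[
 \tilde w=\psi-2\eps+\eps\,\theta\Big(\frac{w-\psi}\eps+2\Big).
\]
We have $\chi_{\tilde w}\ge\theta'\chi_w+(1-\theta')\chi_\psi$, with equality $\chi_{\tilde w}=\chi_w$ where $w\ge\psi-\eps$. In particular $\tilde w\in\HH_2$, and
\[
 \Lambda(\psi')-\Lambda(\psi)\le\eps^2+\eps\sup_X\zeta+\int_X\zeta\,G_2(\chi_{\tilde w}).
\]
It remains to see that $G_2(\chi_{\tilde w})\to G_2(\chi_\psi)$ weakly as $\eps\to0$. These positive measures all have mass $V_2$, so smooth test functions $\xi$ suffice. Since $w\le\psi$, we have $|\tilde w-\psi|\le2\eps$, and therefore
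\[
 \int_X\xi\,\big(G_2(\chi_{\tilde w})-G_2(\chi_\psi)\big)
 =\int_0^1\!\!\int_X(\tilde w-\psi)\,dd^c\xi\wedge G_2'(\chi_{\psi+t(\tilde w-\psi)})\,dt=O(\eps).
\]
Here we used that the forms $G_2'$ are positive, with fixed mass $\int_X\omega\wedge G_2'(\chi)$.
\end{proof}

\begin{proof}[Proof of $(2)\implies(3)$ in Theorem~\ref{thm:main}]
Fix $Y$ and a ball $U\Subset X\setminus Y$. There is $\mu>0$ such that $\int_UG_2(\chi_{av})\ge\mu$ for all small $a$. For such $a>0$, put
\[
 b_T=-I_2(av_T)/V_2,\qquad \varphi_T=av_T+b_T .
\]
Then $I_2(\varphi_T)=0$, and $J_1(\varphi_T)=-I_1(av_T)$ because $V_1=0$. For large $T$ we have $v_T=v$ on $U$, so Proposition~\ref{prop:distance} gives $d_1(0,\varphi_T)\ge\mu(b_T-a\sup_U|v|)$. By (2),
\[
 -I_1(av_T)\ge-\frac{\delta\mu}{V_2}\,I_2(av_T)-O(1)\qquad(T\to\infty).
\]
Divide by $T$ and let $T\to\infty$. Then divide by $a^{r+1}$ and let $a\to0$. Lemma~\ref{lem:slope} yields
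\[
 \int_YG_1^{(r)}(\chi)\ge\frac{\delta\mu}{V_2}\int_YG_2^{(r)}(\chi).
\]
The right side is positive since $\chi\in\Upsilon_2$.
\end{proof}

\section{The numerical criterion implies solvability}
\label{sec:continuity}

We run the continuity method along the pencil. By strict proper position and $V_2>0$, we can fix $x_0>r(f_2)$, close to $r(f_2)$, such that
\begin{equation}\label{eq:x0}
 f_1(x_0)<0,\qquad f_2(x_0)\int_X\omega^n\le V_2 .
\end{equation}
The next lemma replaces Euler's identity for homogeneous polynomials by an inequality. Up to a sign and an additive constant, the polynomial $p$ in its proof is a polar derivative in the sense of Laguerre.

\begin{lem}
\label{lem:euler}
Let $\tau\ge0$, $f=f_{1,\tau}$ and $\rho=r(f^{(d-1)})$. For $\alpha\in\Upsilon'_g$,
\begin{align}
 (\alpha-\rho\omega)\wedge G'(\alpha)&\ge d\,\big(G(\alpha)-f(x_0)\,\omega^n\big),\label{eq:euler0}\\
 (\alpha-\rho\omega)\wedge G^{(k+1)}(\alpha)&\ge(d-k)\,G^{(k)}(\alpha),\qquad 1\le k<d.\label{eq:eulerk}
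\end{align}
\end{lem}

\begin{proof}
Put $r_k=r(f^{(k)})$ and $p(x)=(x-\rho)f'(x)-d\,(f(x)-f(x_0))$. Then
\[
 p^{(k)}=(x-\rho)f^{(k+1)}-(d-k)f^{(k)}\qquad(k\ge1).
\]
In particular $p^{(d-1)}=0$, so $\deg p<\deg f'$. For $1\le k\le d-2$ we have
\[
 p^{(k)}(r_{k+1})=-(d-k)f^{(k)}(r_{k+1})\ge0 .
\]
Since $f_2\prec f$, the minimum of $f$ on $[r(f_2'),\infty)$ is attained at $r_1$. So we also have $p(r_1)=d\,(f(x_0)-f(r_1))\ge0$.

Thus Lemma~\ref{lem:sign}(b) applies to the pair $f',p$. All $\partial_I\Pol_n(p)$ are nonnegative on $\Upsilon_{\Pol_n(f')}$, and this set contains $\Upsilon'_g$ because $\Pol_n(f')=\sum_j\partial_jg$. By \eqref{eq:forms} applied to $p$, the homogenizations of $p,p',\dots,p^{(d-1)}$ are nonnegative forms at $\alpha$. These are the stated inequalities.
\end{proof}

\begin{proof}[Proof of $(3)\implies(1)$ in Theorem~\ref{thm:main}]
Let
\[
 \mathcal T=\{\tau\ge0:\ \chi_\varphi\in\Upsilon'_{1,\tau}\text{ for some smooth }\varphi\}.
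\]
This set is open in $[0,\infty)$, and it contains all large $\tau$ since $\chi\in\Upsilon_2$. We show that it is closed. For an irreducible $Y$ of codimension $r$, $0\le r\le d$, consider the affine functions of $\tau$
\[
 U_k(\tau)=\int_YG_{1,\tau}^{(k)}(\chi)\wedge\omega^{k-r},\qquad r\le k\le d .
\]
Fix $C>0$ with $\chi-r(f_2^{(d-1)})\,\omega\le C\omega$. Then $\chi-\rho\omega\le C\omega$ for each $\rho=r(f_{1,\tau}^{(d-1)})$.

Let $\tau\in\mathcal T$, and choose $\alpha=\chi_\varphi\in\Upsilon'_{1,\tau}$. Multiply \eqref{eq:eulerk} by $\omega^{k-r}$ and integrate over $Y$. By Stokes' theorem we may replace the factor $\alpha-\rho\omega$ by $\chi-\rho\omega$. As $G_{1,\tau}^{(k+1)}(\alpha)$ is positive, we obtain
\begin{equation}\label{eq:chain}
 U_k(\tau)\le C\,U_{k+1}(\tau),\qquad \max\{r,1\}\le k<d .
\end{equation}
If $r\ge1$, then (3) gives $U_r(\tau)\ge\int_YG_1^{(r)}(\chi)>0$. If $Y=X$, the same integration applied to \eqref{eq:euler0}, together with $V_1=0$ and \eqref{eq:x0}, gives
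\[
 C\,U_1(\tau)\ge d\Big(\tau V_2-f_{1,\tau}(x_0)\int_X\omega^n\Big)\ge-d\,f_1(x_0)\int_X\omega^n>0 .
\]
By \eqref{eq:chain}, each $U_k$ with $\max\{r,1\}\le k\le d$ therefore has a positive lower bound on $\mathcal T$. So it is positive at every $\tau\in\overline{\mathcal T}$.

For such $\tau$, subtract the nonnegative constant $\tau V_2/\int_X\omega^n$ from $f_{1,\tau}$. The result is strictly right-Noetherian and has total integral zero. Its set $\Upsilon'$ and its forms $G^{(k)}$, $k\ge1$, are those of $f_{1,\tau}$. Theorem~\ref{thm:mixed} shows that $\tau\in\mathcal T$.

Hence $\mathcal T=[0,\infty)$, and in particular $0\in\mathcal T$. Theorem~\ref{thm:existence}, with $f=f_1$ and $b=0$, gives a smooth $\varphi_*$ with $\chi_{\varphi_*}\in\Upsilon'_1$ and $G_1(\chi_{\varphi_*})=0$. By Lemma~\ref{lem:pencil}, $\varphi_*\in\HH_2$.
\end{proof}

\end{document}
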